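\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\mf}{m_\text{F}}
\newcommand{\Nb}{\bar N}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\hS}{\hat{\bm S}}
\newcommand{\hJ}{\hat{\bm J}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Quantum collisions of three-component vector solitons in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polarization change of colliding three-component solitons has been measured in a Bose-Einstein condensate and described by a classical map. We solve this collision in the quantum version of the repulsive Manakov model and give the outgoing spin state in closed form, for any interaction strength and any number of atoms in the solitons. The classical map is its leading order at large atom number. Beyond that order, solitons with nonparallel polarizations always emerge entangled. The entanglement survives the mean-field limit as two-mode squeezing and is largest for antiparallel spins, where the classical map predicts no change. For published experimental parameters the model gives 8.6~dB of squeezing. In slow collisions the classical map fails macroscopically, and the entanglement entropy comes within a constant of its maximum.
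\end{abstract}

\maketitle

Vector solitons carry an internal polarization, which changes when two of them collide although their shapes are restored \cite{manakov}. In an atomic gas this polarization is the collective spin of a finite number of particles. A collision is therefore a quantum operation on two spins, of which a classical field theory can describe at most the mean values.

Lannig \emph{et al.}~\cite{lannig} collided dark-bright-bright solitons in a $^{87}$Rb condensate and confirmed the classical polarization map of Prinari, Vitale, and Biondini \cite{prinari}. They suggested that such collisions could entangle the solitons, but did not determine the resulting state. Recent work on spinor solitons has addressed spin mixing and new soliton families at the classical level \cite{panagos,deller}. Quantum effects have mainly been studied for bright solitons without a background \cite{laihaus,lee,tsang,lewenstein}. Closest to our problem is the linearized theory of collision-induced polarization noise by Rand, Steiglitz, and Prucnal \cite{rand}. For repulsive gases there are many-body simulations of dark-bright solitons \cite{katsimiga}, and the Bethe ansatz \cite{yang,sutherland,koeper} is known to contain bound states of spin excitations \cite{robinson}.

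Here we use these bound states to obtain the quantum collision law behind the observations of Ref.~\cite{lannig}. We consider bosons in the states $\mf=0,\pm1$ with Hamiltonian
\begin{equation}\label{eq:H}
\hat H=-\sum_j\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\end{equation}
in units $\hbar=2m=1$. Its mean-field equation is the Manakov model used in Ref.~\cite{lannig}. The background has density $n$ and occupies $\mf=0$. A quantum soliton is a bound state of $N$ bright atoms, those in $\mf=\pm1$, within this background. It is labeled by $N$ and a real rapidity $\Lambda$. Its internal state is symmetric in the bright atoms and thus forms a spin $N/2$. All derivations are given in the Supplemental material.

To connect these labels with measured quantities, let $v=2\xi$ be the velocity and $\kappa$ the inverse width of a classical soliton. Put $z=\xi+i\kappa$ and $q^2=cn$, so that $|z|<q$. At weak coupling we find that the bound state has the energy, velocity, and bright atom number of this soliton when
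\begin{equation}\label{eq:dict}
z+\frac{q^2}{z}=\Lambda-\frac{i}{2}cN .
\end{equation}

We now turn to the collision of a soliton $A$, arriving from the left, with a soliton $B$. We define
\begin{equation}
u=\frac{\Lambda_A-\Lambda_B}{c},\quad \Nb=\frac{N_A+N_B}{2},\quad d=\frac{N_A-N_B}{2},
\end{equation}
and assume $u\neq0$. In the exact eigenfunctions of Eq.~(\ref{eq:H}), the outgoing spin state follows from the incoming one by a unitary $\hat R$ that commutes with the total spin $\hJ=\hS_A+\hS_B$. Up to a common phase, its eigenvalues for $J=|d|,\dots,\Nb$ are fixed by
\begin{equation}\label{eq:R}
\frac{\rho_J}{\rho_{J-1}}=\frac{u-iJ}{u+iJ}.
\end{equation}
The momenta of the gas do not appear. Equation~(\ref{eq:R}) therefore holds at every density and coupling, and the spins do not become entangled with the background.

As an algebraic object, $\hat R$ is the fused solution of the Yang-Baxter equation found by Kulish, Reshetikhin, and Sklyanin \cite{krs}. Its classical counterpart appears in lattice spin dynamics \cite{krajnik}. Duran \cite{duran} recently studied its entangling power averaged over all product states, and described it semiclassically as a rotation about the total spin. Our new results are its identification with the collision of Ref.~\cite{lannig} through Eq.~(\ref{eq:dict}), and the outgoing states (\ref{eq:out})--(\ref{eq:slowE}) for coherent inputs.

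A soliton with unit polarization vector $\bm e\in\mathbb C^2$ is in the spin coherent state $\bm e^{\otimes N}$. Let $\theta$ be the angle between the incoming spins, so that $|\langle\bm e_A|\bm e_B\rangle|=\cos(\theta/2)$. For spins in the equatorial plane, $\theta$ is the Larmor phase difference tuned in Ref.~\cite{lannig}. For $\theta=\pi$ the outgoing state is, up to a phase, $\sum_\nu t_\nu\ket{\nu,\nu}$. Here $\nu\le\min(N_A,N_B)$ counts the flipped atoms in each soliton, and
\begin{equation}\label{eq:out}
t_\nu=\frac{(-i)^\nu}{\sqrt{1+G}}\prod_{j=1}^{\nu}\frac{\sqrt{(N_A-j+1)(N_B-j+1)}}{u+i(\Nb-j)}.
\end{equation}
The parameter
\begin{equation}\label{eq:G}
G=\frac{N_AN_B}{u^2+d^2}
\end{equation}
measures the strength of the collision. The numbers $|t_\nu|^2$ are both the full counting statistics of the exchanged atoms and the Schmidt spectrum.

The outgoing state for any other input is
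\begin{equation}\label{eq:general}
\big(T^{\otimes N_A}\otimes T^{\otimes N_B}\big)\sum_\nu t_\nu\ket{\nu,\nu},
\end{equation}
where $T$ is the $2\times2$ matrix with columns $\bm e_A$ and $\bm e_B$. For every $\theta\ne0$ this state is entangled and has the largest possible Schmidt rank, $\min(N_A,N_B)+1$.

The experiment operates near the mean-field limit $c\to0$ at fixed $q$, $z_A$, and $z_B$. By Eq.~(\ref{eq:dict}), $N_A$, $N_B$, and $|u|$ then diverge with fixed ratios. We prove that the mean outgoing spins correspond to the polarizations
\begin{equation}\label{eq:classical}
\bm e_X^{\text f}=\frac{u-i\bm J\cdot\bm\sigma}{\sqrt{u^2+\bm J^2}}\,\bm e_X,\qquad X=A,B,
\end{equation}
with relative error $O(1/\Nb)$. Here $\bm J=\langle\hJ\rangle$, and $\bm\sigma$ are the Pauli matrices. Inserting Eq.~(\ref{eq:dict}) turns Eq.~(\ref{eq:classical}) into the map of Ref.~\cite{prinari}, including its dependence on the background density.

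The entanglement does not vanish in this limit. In the frame rotated by Eq.~(\ref{eq:classical}), the outgoing state converges in norm to a pure Gaussian state. It is locally equivalent to a two-mode squeezed vacuum with squeezing parameter $r$ given by
\begin{equation}\label{eq:r}
\sinh 2r=\frac{2\sqrt{G(1+G)}\,\sin^2(\theta/2)}{\left[1+G\cos^2(\theta/2)\right]^2}.
\end{equation}
The entanglement entropy converges to
\begin{equation}\label{eq:E}
E=\cosh^2\!r\,\ln\cosh^2\!r-\sinh^2\!r\,\ln\sinh^2\!r .
\end{equation}
Both are determined by classical observables alone, because Eq.~(\ref{eq:dict}) gives
\begin{equation}\label{eq:Gz}
G=\frac{4\kappa_A\kappa_B\,(q^2-|z_A|^2)(q^2-|z_B|^2)}{|z_A-z_B|^2\,|q^2-z_Az_B|^2}.
\end{equation}
The squeezing increases strictly with $\theta$ and reaches $\sinh^2r=G$ at $\theta=\pi$. The classical map leaves both parallel and antiparallel spins unchanged, but the first setting creates no entanglement and the second creates the most.

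For the parameters published in Ref.~\cite{lannig} we obtain $G\approx1.3$. At $\theta=\pi/2$, Eq.~(\ref{eq:classical}) predicts majority fractions of $0.82$ and $0.87$ in the outgoing solitons, compared with the reported value of about $0.8$. At $\theta=\pi$, where no polarization change was seen, the model predicts $2.3$ bits of entanglement. The joint transverse spin fluctuations then lie $8.6$~dB below the coherent-state level. Such correlations can be tested with a variance criterion \cite{duan,raymer}, using the spin components already read out in that experiment.

For slow collisions $G$ diverges and the Gaussian description no longer applies, while Eq.~(\ref{eq:out}) remains exact. Take $\theta=\pi$, $N_A=N_B=N$, and $u^2=\tau N$ with fixed $\tau>0$. At fixed $cN$, the relative velocity is then $O(N^{-1/2})$. As $N\to\infty$, the exchanged fraction obeys
\begin{equation}\label{eq:slow}
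\text{Prob}(\nu\ge xN)\to\exp\!\Big(-\frac{\tau x}{1-x}\Big),\qquad 0\le x<1 .
\end{equation}
The classical prediction is $\nu=0$, yet for $\tau=1$ the solitons exchange on average $40\%$ of their bright atoms. The entropy is
\begin{equation}\label{eq:slowE}
E=\ln N+1-\ln\tau-2e^{\tau}\text{E}_1(\tau)+o(1),
\end{equation}
where $\text{E}_1$ is the exponential integral. For $\tau=1$ it is only $0.19$ below the maximum $\ln(N+1)$ allowed for two such spins.

In summary, we have obtained the outgoing spin state of a three-component soliton collision at all atom numbers, and derived the observed polarization map as its classical limit. The results extend to any number of bright components, since two polarizations span a plane that the collision preserves. They refer to the integrable model (\ref{eq:H}) with pure inputs of sharp rapidity. Like the classical analysis in Ref.~\cite{lannig}, this model omits the trap, the transverse motion, and the spin-dependent interaction. We have not estimated how much these effects reduce the squeezing. The antiparallel setting is the natural place for a first test, because its limiting state is insensitive to small relative fluctuations of atom numbers and rapidities.

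\begin{thebibliography}{99}
\bibitem{manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{lannig} S. Lannig, C.-M. Schmied, M. Pr\"ufer, P. Kunkel, R. Strohmaier, H. Strobel, T. Gasenzer, P. G. Kevrekidis, and M. K. Oberthaler, Phys. Rev. Lett. \textbf{125}, 170401 (2020), arXiv:2005.13278.
\bibitem{prinari} B. Prinari, F. Vitale, and G. Biondini, J. Math. Phys. \textbf{56}, 071505 (2015).
\bibitem{panagos} T. Panagos, A. Romero-Ros, G. C. Katsimiga, P. Schmelcher, and P. G. Kevrekidis, arXiv:2606.14231.
\bibitem{deller} Y. Deller \emph{et al.}, arXiv:2605.11861.
\bibitem{laihaus} Y. Lai and H. A. Haus, Phys. Rev. A \textbf{40}, 854 (1989).
\bibitem{lee} R.-K. Lee, Y. Lai, and B. A. Malomed, arXiv:quant-ph/0405138.
\bibitem{tsang} M. Tsang, arXiv:quant-ph/0603088.
\bibitem{lewenstein} M. Lewenstein and B. A. Malomed, arXiv:0901.2836.
\bibitem{rand} D. Rand, K. Steiglitz, and P. R. Prucnal, Phys. Rev. A \textbf{71}, 053805 (2005).
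\bibitem{katsimiga} G. C. Katsimiga, G. M. Koutentakis, S. I. Mistakidis, P. G. Kevrekidis, and P. Schmelcher, New J. Phys. \textbf{19}, 073004 (2017).
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. \textbf{19}, 1312 (1967).
\bibitem{sutherland} B. Sutherland, Phys. Rev. Lett. \textbf{20}, 98 (1968).
\bibitem{koeper} H. K\"oper and T. Gasenzer, arXiv:2604.27885.
\bibitem{robinson} N. J. Robinson and R. M. Konik, arXiv:1702.08796.
\bibitem{krs} P. P. Kulish, N. Yu. Reshetikhin, and E. K. Sklyanin, Lett. Math. Phys. \textbf{5}, 393 (1981).
\bibitem{krajnik} \v{Z}. Krajnik and T. Prosen, arXiv:1909.03799.
\bibitem{duran} D. Duran, arXiv:2612.50040.
\bibitem{duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000).
\bibitem{raymer} M. G. Raymer, A. C. Funk, B. C. Sanders, and H. de Guise, Phys. Rev. A \textbf{67}, 052104 (2003).
\bibitem{drinfeld} V. G. Drinfeld, Sov. Math. Dokl. \textbf{32}, 254 (1985).
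\bibitem{kbi} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
\bibitem{ishikawa} M. Ishikawa and H. Takayama, J. Phys. Soc. Jpn. \textbf{49}, 1242 (1980).
\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{busch} Th. Busch and J. R. Anglin, Phys. Rev. Lett. \textbf{87}, 010401 (2001).
\bibitem{botero} A. Botero and B. Reznik, Phys. Rev. A \textbf{67}, 052311 (2003).
\bibitem{winter} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\section{Supplemental material}

\subsection{Quantum Manakov model and bound states of bright atoms}

We first recall the nested Bethe ansatz \cite{yang,sutherland} on the infinite line. Put $h=ic/2$. In the sector $x_1<x_2<\dots$ write $\Psi=\sum_\pi\mathcal A(k_\pi)\exp(i\sum_jk_{\pi j}x_j)$, where the momenta $k_j$ are real and distinct and $\mathcal A$ is a vector in the internal space of all atoms. The contact conditions of Eq.~(\ref{eq:H}) read
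\begin{equation}\label{eq:Y}
\mathcal A(\dots,k',k,\dots)=Y(k-k')\,\mathcal A(\dots,k,k',\dots),\qquad Y(x)=\frac{xP-2h}{x+2h},
\end{equation}
where $P$ exchanges the internal states at the two places. These conditions are consistent because $Y$ obeys the Yang-Baxter equation and $Y(x)Y(-x)=1$.

Let $M$ bright atoms occupy the places $y_1<\dots<y_M$ in the ordered gas. The corresponding component of $\mathcal A$ is a vector in $(\mathbb C^2)^{\otimes M}$, and Eq.~(\ref{eq:Y}) is solved by
\begin{equation}\label{eq:nested}
\mathcal A_y(k)=a_0(k)\sum_{\sigma}\mathcal B(\lambda_\sigma)\prod_{l=1}^MF(\lambda_{\sigma l},y_l),\qquad
F(\lambda,y)=\frac1{\lambda-k_y-h}\prod_{j<y}\frac{\lambda-k_j+h}{\lambda-k_j-h}.
\end{equation}
The sum runs over the orderings of $M$ complex rapidities $\lambda_l$. The scalar $a_0$ obeys Eq.~(\ref{eq:Y}) with $P=1$, and $\mathcal B\in(\mathbb C^2)^{\otimes M}$ obeys Eq.~(\ref{eq:Y}) with $k$ replaced by $\lambda$.

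To verify this, put $x=k-k'$ and drop factors symmetric in $k,k'$. After division by $a_0$, the exchange $k\leftrightarrow k'$ must act as $(xP-2h)/(x-2h)$. This is immediate if neither place holds a bright atom. For one bright atom, the amplitudes at the two places are $(\lambda-k'-h,\ \lambda-k+h)$, and this operator maps them to $(\lambda-k-h,\ \lambda-k'+h)$. For two bright atoms the amplitude is
\[
\mathcal B(\lambda,\lambda')(\lambda-k'-h)(\lambda'-k+h)+(\lambda\leftrightarrow\lambda').
\]
It is symmetric in $k,k'$ for $P=1$ and equals $-\mathcal B(\lambda,\lambda')(\lambda-\lambda')(x-2h)$ for $P=-1$. Both cases transform as required.

On the line the rapidities are free parameters, so we may choose two exact strings,
\begin{equation}\label{eq:string}
\lambda_{X,l}=\Lambda_X+(N_X+1-2l)h,\qquad l=1,\dots,N_X,\qquad X=A,B .
\end{equation}
In the reference order, string $A$ followed by string $B$, we set $\mathcal B=\psi$. Here $\psi$ is any vector that is symmetric within each string. Every other $\mathcal B$ is computed along a shortest sequence of neighbor exchanges. Each argument of $Y$ is then a positive multiple of $2h$ or has real part $cu\ne0$. No pole is met, so Eq.~(\ref{eq:nested}) remains a solution by continuity.

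An ordering that inverts two members of one string also inverts two consecutive members. A shortest sequence can start with that pair, and $Y(2h)=(P-1)/2$ annihilates $\psi$. Hence only orderings that preserve the order within each string contribute.

For such an ordering the product of the $F$'s of one string telescopes. Up to a constant, place $j$ contributes
\begin{equation}\label{eq:tel}
\frac{Nh}{\Lambda-k_j-Nh}\quad\text{if it holds a member of the string},\qquad
\frac{\Lambda-k_j+(2l_j-N)h}{\Lambda-k_j-Nh}\quad\text{otherwise},
\end{equation}
where $l_j$ is the number of members to the right of $j$. The apparent poles of $F$ have canceled, and all factors have modulus at most one. The second factor is a phase outside the string, where $l_j=0$ or $N$. Inside the string its modulus is at most some $\zeta<1$, uniformly for momenta in a bounded interval. Each Bethe amplitude therefore decays exponentially with the number of other atoms inside a string. This is the sense in which a string is a bound state.

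If the two strings are interlaced, every background atom between $y_1$ and $y_M$ lies inside at least one of them. These terms are bounded by a constant times $\zeta^{\,y_M-y_1}$, independently of the total atom number. At large separation only the orders $AB$ and $BA$ remain. When $A$ has the larger group velocity, they are the incoming and the outgoing wave.

\subsection{Solution for quantum vector soliton collisions}

We define $\hat R\psi$ as the vector $\mathcal B$ for the order $BA$, with its tensor factors relabeled so that $\hS_A$ again acts on string $A$. It is obtained from $\psi$ by $N_AN_B$ factors $Y(\lambda_{A,l}-\lambda_{B,l'})$ and does not depend on the $k_j$. It is symmetric within each string, because one further exchange within a string multiplies it by $(P-1)/2$ and must give zero.

To evaluate $\hat R$ we use the Yangian generator \cite{drinfeld}
\begin{equation}
\bm Q(\lambda)=\sum_l\frac{\lambda_l}{c}\,\bm s_l-\sum_{l<l'}\bm s_l\times\bm s_{l'},
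\end{equation}
where $\bm s_l$ is the pseudo-spin $1/2$ of the $l$th bright atom. For an exchange of neighbors it satisfies
\begin{equation}\label{eq:YQ}
Y(\lambda-\lambda')\,\bm Q(\dots,\lambda,\lambda',\dots)=\bm Q(\dots,\lambda',\lambda,\dots)\,Y(\lambda-\lambda').
\end{equation}
Indeed, terms containing only the sum of the two spins commute with $P$. Let $\bm\Delta=\bm s_l-\bm s_{l+1}$ and $x=(\lambda-\lambda')/c$. Since $\bm s_l\times\bm s_{l+1}=-\frac i2P\bm\Delta=\frac i2\bm\Delta P$, the remaining terms give the condition
\[
(xP-i)(x+iP)\bm\Delta=(-x+iP)\bm\Delta\,(xP-i).
\]
Both sides equal $(x^2+1)P\bm\Delta$.

On a symmetric state of one string, $\sum_{l<l'}\bm s_l\times\bm s_{l'}$ acts as $\frac i2\sum_l(N+1-2l)\bm s_l$. This cancels the contribution of the imaginary parts in Eq.~(\ref{eq:string}). Thus $\bm Q$ acts as $(\Lambda_B/c)\hJ+u\hS_A\mp\hS_A\times\hS_B$ in the orders $AB$ and $BA$, respectively. As $\hat R$ is built from permutations, it commutes with $\hJ$, and Eq.~(\ref{eq:YQ}) yields
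\begin{equation}\label{eq:inter}
\hat R\,\big(u\hS_A-\hS_A\times\hS_B\big)=\big(u\hS_A+\hS_A\times\hS_B\big)\,\hat R .
\end{equation}

Each total spin $J$ occurs once, so $\hat R$ acts on it as a number $\rho_J$. The commutator $[\hJ^2,\hS_A]=2i\,\hS_A\times\hS_B$ gives
\[
\langle J|\hS_A\times\hS_B|J-1\rangle=-iJ\,\langle J|\hS_A|J-1\rangle .
\]
The reduced matrix element on the right is nonzero for $|d|<J\le\Nb$. Equation~(\ref{eq:inter}) therefore implies $\rho_J(u+iJ)=(u-iJ)\rho_{J-1}$, which is Eq.~(\ref{eq:R}). Finally,
\[
\rho_{\Nb}=\prod_{l,l'}\frac{\lambda_{A,l}-\lambda_{B,l'}-2h}{\lambda_{A,l}-\lambda_{B,l'}+2h}
\]
has modulus one because each string is invariant under complex conjugation. Hence $\hat R$ is unitary.

The same result follows from the usual definition of a scattering matrix at finite density through quantization on a ring of length $L$ \cite{kbi}. Put
\begin{equation}
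w_X=\Lambda_X-\tfrac i2cN_X,\qquad e^{i\vartheta_X(k)}=\frac{w_X^*-k}{w_X-k}.
\end{equation}
With the standard neglect of string deviations for $L\to\infty$, periodicity requires
\begin{equation}
e^{ik_jL}=e^{i\vartheta_A(k_j)+i\vartheta_B(k_j)}\prod_{l\neq j}\frac{k_j-k_l+2h}{k_j-k_l-2h},\qquad
e^{i\sum_j\vartheta_A(k_j)}\hat R\psi=e^{-i\sum_j\vartheta_B(k_j)}\hat R\psi=\psi .
\end{equation}
The equations for the $k_j$ do not contain $\psi$. The response of the background thus multiplies $\hat R$ by a scalar phase and leaves Eq.~(\ref{eq:R}) unchanged.

\subsection{Relation to the classical soliton parameters}

We identify strings with classical solitons by their spectrum, as is customary for dark solitons \cite{ishikawa}. We take $L\to\infty$ first and then $c\to0$ at fixed $q$ and $w$. We do not address convergence of the density profile, which is not needed here. The momentum and energy of a string above the ground state are \cite{kbi,robinson}
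\begin{equation}
\mathcal P=\int\varrho\,\vartheta\,dk,\qquad \mathcal E=-\frac1{2\pi}\int\epsilon\,\partial_k\vartheta\,dk,\qquad
\partial_k\vartheta=-\partial_\Lambda\vartheta=2\im\frac1{w-k},
\end{equation}
where $\varrho$ and $\epsilon$ are the Lieb-Liniger root density and dressed energy. At weak coupling $\varrho=\sqrt{4q^2-k^2}/(2\pi c)$ on $|k|<2q$ \cite{lieb}. Integrating the identity $\partial_\mu\epsilon=-2\pi\varrho$ with $\mu=2q^2$, and using $\epsilon=0$ at the edges, gives $\epsilon=-(4q^2-k^2)^{3/2}/(3c)$.

The map $z\mapsto w=z+q^2/z$ takes the upper half of the disk $|z|<q$ bijectively to the lower half plane. For $k=2q\cos\phi$ one has $(w-k)^{-1}=(q\sin\phi)^{-1}\sum_{j\ge1}(z/q)^j\sin j\phi$, and therefore
\begin{equation}
\frac1{2\pi}\int_{-2q}^{2q}\frac{(4q^2-k^2)^{1/2}}{w-k}\,dk=z,\qquad
\frac1{6\pi}\int_{-2q}^{2q}\frac{(4q^2-k^2)^{3/2}}{w-k}\,dk=q^2z-\frac{z^3}3 .
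\end{equation}
With $z=\xi+i\kappa$ we find $\partial_\Lambda\mathcal P=-2\kappa/c$ and $\partial_\Lambda\mathcal E=-4\xi\kappa/c$. Hence
\begin{equation}\label{eq:EvN}
v=\frac{d\mathcal E}{d\mathcal P}=2\xi,\qquad
\mathcal E=\frac{2\kappa}{c}\Big(q^2-\xi^2+\frac{\kappa^2}3\Big),\qquad
N=\frac{2\kappa}c\Big(\frac{q^2}{|z|^2}-1\Big).
\end{equation}

The classical soliton of velocity $2\xi$ and inverse width $\kappa$ is, at one instant and up to constant phases \cite{busch,prinari},
\begin{equation}
\psi_0=\frac{\sqrt n}{|z|}\,(i\xi+\kappa\tanh\kappa x),\qquad
\begin{pmatrix}\psi_{+1}\\ \psi_{-1}\end{pmatrix}=\bm e\,\sqrt{\frac{N\kappa}2}\;e^{i\xi x}\,\text{sech}\,\kappa x ,
\end{equation}
with the same $N$ as in Eq.~(\ref{eq:EvN}). Its total density is $n-(\kappa^2/c)\,\text{sech}^2\kappa x$. Its energy is
\[
\int\Big[\sum_j|\partial_x\psi_j|^2+c\Big(\sum_j|\psi_j|^2-n\Big)^2\Big]dx
=\frac{4n\kappa^3}{3|z|^2}+N\Big(\xi^2+\frac{\kappa^2}3\Big)+\frac{4\kappa^3}{3c}=\mathcal E .
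\]
Since $\mathcal E$ increases strictly with $\kappa$ at fixed $\xi$, the match is unique. This gives Eq.~(\ref{eq:dict}).

We can now compare with the classical collision law. As quoted in Eq.~(3) and the supplement of Ref.~\cite{lannig}, it reads
\begin{equation}\label{eq:PVB}
\bm e_1^\text{f}\propto\bm e_1+A_{12}\langle\bm e_2|\bm e_1\rangle\bm e_2,\qquad
\bm e_2^\text{f}\propto\bm e_2+A_{21}^*\langle\bm e_1|\bm e_2\rangle\bm e_1,\qquad
A_{jk}=\frac{z_j^*(z_k^*-z_k)(q^2-|z_k|^2)}{z_k(z_j^*-z_k^*)(q^2-z_j^*z_k^*)} .
\end{equation}
The identity $w_j-w_k=(z_j-z_k)(1-q^2/z_jz_k)$ reduces the coefficient to $A_{jk}=icN_k/(w_j^*-w_k^*)$. Together with $w_A-w_B=c(u-id)$ it also gives Eq.~(\ref{eq:Gz}). On the other hand,
\begin{equation}\label{eq:Jsigma}
\bm J\cdot\bm\sigma=N_A\bm e_A\bm e_A^\dagger+N_B\bm e_B\bm e_B^\dagger-\Nb ,
\end{equation}
so Eq.~(\ref{eq:classical}) states that
\begin{equation}
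\bm e_A^\text{f}\propto\bm e_A-\frac{iN_B}{u-id}\langle\bm e_B|\bm e_A\rangle\bm e_B,\qquad
\bm e_B^\text{f}\propto\bm e_B-\frac{iN_A}{u+id}\langle\bm e_A|\bm e_B\rangle\bm e_A .
\end{equation}
This is Eq.~(\ref{eq:PVB}) with $(1,2)=(B,A)$. The opposite assignment gives the inverse rotation. It is equivalent to reversing the sign convention of the Larmor phase and does not affect the entanglement.

\subsection{Outgoing state at finite atom number}

Let $\ket{0,0}$ have spin $A$ up and spin $B$ down along $z$. Conservation of $\hat J_z$ gives $\hat R\ket{0,0}=\sum_\nu t_\nu\ket{\nu,\nu}$. In the $z$ component of Eq.~(\ref{eq:inter}) we subtract $i\hS_A\cdot\hS_B$, which commutes with $\hat R$, from both brackets. The result is
\begin{equation}
\hat R\,\big(u\hat S_A^z-i\hat S_A^z\hat S_B^z-i\hat S_A^+\hat S_B^-\big)=\big(u\hat S_A^z-i\hat S_A^z\hat S_B^z-i\hat S_A^-\hat S_B^+\big)\,\hat R .
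\end{equation}
The state $\ket{0,0}$ is an eigenvector of the left bracket with eigenvalue $uN_A/2+iN_AN_B/4$. Comparing coefficients of $\ket{\nu,\nu}$ for $\nu\geq1$ gives
\begin{equation}\label{eq:rec}
\big[u+i(\Nb-\nu)\big]\,t_\nu=-i\sqrt{(N_A-\nu+1)(N_B-\nu+1)}\;t_{\nu-1}.
\end{equation}
To normalize, define
\begin{equation}\label{eq:W}
W_\nu=\prod_{j=0}^{\nu-1}\frac{(N_A-j)(N_B-j)}{u^2+(\Nb-j)^2},\qquad\text{so that}\qquad
W_\nu-W_{\nu+1}=\frac{u^2+d^2}{u^2+(\Nb-\nu)^2}\,W_\nu .
\end{equation}
Here we used $(N_A-\nu)(N_B-\nu)=(\Nb-\nu)^2-d^2$. These differences obey the same recursion as $|t_\nu|^2$, and they sum to one. Thus $|t_\nu|^2=W_\nu-W_{\nu+1}$, and $W_\nu$ is the probability of at least $\nu$ exchanges. In particular $|t_0|^2=1/(1+G)$, which proves Eq.~(\ref{eq:out}).

Since $\hat R$ is a linear combination of permutations, it commutes with $T^{\otimes M}$ for every $2\times2$ matrix $T$, unitary or not. A general coherent input equals $T^{\otimes M}\ket{0,0}$, which proves Eq.~(\ref{eq:general}). For $\theta\ne0$ the matrix $T$ is invertible, and invertible local maps preserve the Schmidt rank. All $t_\nu$ with $\nu\le\min(N_A,N_B)$ are nonzero, so the rank is maximal.

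\subsection{Mean-field limit and two-mode squeezing}

Let $\Nb\to\infty$ with $N_A/\Nb$, $N_B/\Nb$, and $u/\Nb$ fixed and nonzero. Let $\psi=\bm e_A^{\otimes N_A}\otimes\bm e_B^{\otimes N_B}$.

\emph{Error estimate.} Put $\hS'=\hat R^\dagger\hS_A\hat R$. With $\hS_A\times\hS_B=\hS_A\times\hJ-i\hS_A$, Eq.~(\ref{eq:inter}) becomes the operator identity
\begin{equation}\label{eq:heis}
(u-i)\hS'+\hS'\times\hJ=(u+i)\hS_A-\hS_A\times\hJ .
\end{equation}
Let $\bm S_A$, $\bm S_B$, and $\bm J$ be the incoming mean values. Define $\bm S'$ by the classical equation
\begin{equation}\label{eq:cayley}
u\bm S'+\bm S'\times\bm J=u\bm S_A-\bm S_A\times\bm J .
\end{equation}
Its solution is $\bm S_A$ rotated about $\bm J$ by $2\arctan(|\bm J|/u)$. This is the rotation in Eq.~(\ref{eq:classical}). Write $\delta$ for an operator minus its classical value. Subtracting the two equations gives, exactly,
\begin{equation}\label{eq:delta}
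u\,\delta\hS'+\delta\hS'\times\bm J=u\,\delta\hS_A-\delta\hS_A\times\bm J-(\hS'+\hS_A)\times\delta\hJ+i(\hS'+\hS_A).
\end{equation}
The $3\times3$ matrix on the left is normal with eigenvalues $u$ and $u\pm i|\bm J|$, so its inverse has norm $1/|u|$. All spin operators have norm $O(\Nb)$. For every vector $\varphi$ it follows that
\begin{equation}\label{eq:apriori}
\|\delta\hS'\varphi\|\le K\big(\|\delta\hS_A\varphi\|+\|\delta\hS_B\varphi\|+\|\varphi\|\big),
\end{equation}
with $K$ independent of $\Nb$.

In a product state, one centered collective spin component acting on $\psi$ gives a vector of norm $O(\Nb^{1/2})$, and a product of two gives $O(\Nb)$. Taking $\varphi=\delta\hat J_j\psi$ in Eq.~(\ref{eq:apriori}) thus yields $\|\delta\hat S'_i\,\delta\hat J_j\psi\|=O(\Nb)$. We now apply Eq.~(\ref{eq:delta}) to $\psi$, replace $\hS'+\hS_A$ in the cross product by its classical value, and drop the last term. Both changes have norm $O(\Nb)$. After inverting the matrix on the left,
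\begin{equation}\label{eq:lin}
\delta\hS'\,\psi=\mathcal L(\delta\hS_A,\delta\hS_B)\,\psi+O(1),
\end{equation}
where $\mathcal L$ is the derivative of the classical map (\ref{eq:cayley}). The outgoing spin of $B$ is $\hJ-\hS'$ and obeys the analogous estimate. Taking expectation values gives $\langle\hS'\rangle=\bm S'+O(1)$, which proves Eq.~(\ref{eq:classical}) with the stated error.

\emph{Derivative of the map.} Let $C=\cos(\theta/2)$ and $Z=\sin(\theta/2)$. Choose phases so that $\bm e_B=C\bm e_A+Z\bm e_A^\perp$ and $\bm e_B^\perp=-Z\bm e_A+C\bm e_A^\perp$. Parametrize variations by $\delta\bm e_A=a\,\bm e_A^\perp/\sqrt{N_A}$ and $\delta\bm e_B=b\,\bm e_B^\perp/\sqrt{N_B}$. Let $U$ be the unitary matrix in Eq.~(\ref{eq:classical}), and define $a'$ and $b'$ in the same way in the frames rotated by $U$. With
\[
D=u^2+\bm J^2=u^2+\Nb^2-N_AN_BZ^2=(u^2+d^2)(1+GC^2),
\]
differentiation of Eq.~(\ref{eq:classical}) gives
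\[
a'=a-\frac{i\sqrt{N_A}}{D}\;\bm e_A^{\perp\dagger}(u+i\bm J\cdot\bm\sigma)\,(\delta\bm J\cdot\bm\sigma)\,\bm e_A .
\]
By Eq.~(\ref{eq:Jsigma}) the two factors are
\begin{align*}
\bm e_A^{\perp\dagger}(u+i\bm J\cdot\bm\sigma)&=(u-i\Nb)\,\bm e_A^{\perp\dagger}+iN_BZ\,\bm e_B^\dagger,\\
(\delta\bm J\cdot\bm\sigma)\,\bm e_A&=\sqrt{N_A}\,a\,\bm e_A^\perp+\sqrt{N_B}\,\big(Cb\,\bm e_B^\perp-Zb^*\bm e_B\big).
\end{align*}
Hence $a'=\alpha a+\beta b+\gamma b^*$, with
\begin{equation}\label{eq:bog}
\alpha=\frac{(u-i\Nb)(u-id)}{D},\qquad
\beta=-\frac{i\sqrt{N_AN_B}\,C^2(u-i\Nb)}{D},\qquad
\gamma=\frac{i\sqrt{N_AN_B}\,Z^2(u-id)}{D}.
\end{equation}
These coefficients satisfy
\begin{equation}\label{eq:mod}
|\alpha|^2=\frac{1+G}{(1+GC^2)^2},\qquad|\gamma|^2=\frac{GZ^4}{(1+GC^2)^2},\qquad|\alpha|^2+|\beta|^2-|\gamma|^2=1 .
\end{equation}

\emph{Convergence of the state.} We embed each spin in a bosonic Fock space by identifying the state with $\nu$ flipped atoms with the number state $\ket\nu$. The variable $a$ corresponds to the spin raising operator along $\bm S_A$ divided by $\sqrt{N_A}$. It acts as
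\[
\hat a_N\ket\nu=\sqrt{\nu\,[1-(\nu-1)/N_A]}\;\ket{\nu-1},
\]
and tends to the annihilation operator $\hat a$ on each number state. The same holds for $b$. Put $\hat{\bm a}_N=(\hat a_N,\hat b_N,\hat a_N^\dagger,\hat b_N^\dagger)^T$, $\hat V=(U^\dagger)^{\otimes M}\hat R$, and $\varphi_N=\hat V\psi$. The transverse part of Eq.~(\ref{eq:lin}) reads
\begin{equation}\label{eq:vec}
\hat{\bm a}_N\varphi_N=\hat V\,\mathcal M\,\hat{\bm a}_N\psi+O(\Nb^{-1/2}),
\end{equation}
where $\mathcal M$ is a fixed $4\times4$ matrix with first row $(\alpha,\beta,0,\gamma)$.

Because $\langle\hS'\rangle=\bm S'+O(1)$, the mean number of flipped atoms of $A$ in $\varphi_N$ is bounded, and likewise for $B$. The mean commutators of $\hat{\bm a}_N$ therefore tend to their canonical values in both $\psi$ and $\varphi_N$. Taking inner products in Eq.~(\ref{eq:vec}) shows that the second moments converge and that $\mathcal M$ preserves the canonical commutators. Thus $\mathcal M$ is a Bogoliubov matrix. Since $\hat a_N\psi=\hat b_N\psi=0$, the first two components of $\mathcal M^{-1}\hat{\bm a}_N\varphi_N$ tend to zero.

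Unit vectors of bounded mean number form a relatively compact set in the two-mode Fock space. Testing against number states shows that every limit point of $\varphi_N$ is annihilated by the first two components of $\mathcal M^{-1}\hat{\bm a}$. Up to a phase there is only one such vector, the Gaussian vacuum of these two modes. Hence $\varphi_N$ converges to it in norm, up to phases.

In the limiting state $\langle\hat a^\dagger\hat a\rangle=|\gamma|^2$ and $\langle\hat a^2\rangle=\beta\gamma$. A pure two-mode Gaussian state is locally equivalent to a two-mode squeezed vacuum, with $\cosh2r$ equal to the symplectic eigenvalue of either reduced state \cite{botero}. Therefore
\begin{equation}
\cosh^22r=(1+2|\gamma|^2)^2-4|\beta\gamma|^2=1+4|\alpha\gamma|^2 .
\end{equation}
With Eq.~(\ref{eq:mod}) this is Eq.~(\ref{eq:r}). The entropy of one mode is continuous in trace norm on states of bounded mean number \cite{winter}, which proves Eq.~(\ref{eq:E}).

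\subsection{Slow collisions}

Let $N_A=N_B=N$ and $u^2=\tau N$. Equation~(\ref{eq:W}) becomes
\begin{equation}
W_\nu=\prod_{j=N-\nu+1}^{N}\Big(1+\frac{u^2}{j^2}\Big)^{-1},\qquad
|t_\nu|^2=\frac{u^2\,W_\nu}{u^2+(N-\nu)^2}.
\end{equation}
For $\nu/N\to x<1$ we have $-\ln W_\nu\to\tau\int_{1-x}^1y^{-2}dy=\tau x/(1-x)$. This proves Eq.~(\ref{eq:slow}) and shows that
\[
N|t_\nu|^2\to f(x)=\frac{\tau}{(1-x)^2}\,e^{-\tau x/(1-x)} .
\]

For the entropy we also need a uniform bound. Let $j_0=\max(N-\nu,\lceil|u|\rceil)$ and take $N$ large. If $2j_0>N$, then $N-\nu>N/2$ and $N|t_\nu|^2\le4\tau$. Otherwise we keep only the factors with $j_0<j\le2j_0$. The quadratic term of the binomial expansion gives
\[
W_\nu\le\Big(1+\frac{u^2}{4j_0^2}\Big)^{-j_0}\le\frac{64\,j_0^2}{u^4}.
\]
Since $u^2+(N-\nu)^2\ge j_0^2/4$, we obtain $N|t_\nu|^2\le256/\tau$.

Dominated convergence now yields $E-\ln N\to-\int_0^1f\ln f\,dx$. The substitution $y=\tau x/(1-x)$ gives $f\,dx=e^{-y}dy$ and $f=(\tau+y)^2e^{-y}/\tau$, so
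\begin{equation}
-\int_0^1f\ln f\,dx=1+\ln\tau-2\int_0^\infty e^{-y}\ln(\tau+y)\,dy=1-\ln\tau-2e^\tau\text{E}_1(\tau).
\end{equation}
This is Eq.~(\ref{eq:slowE}). The same substitution gives the mean exchanged fraction $1-\tau e^\tau\text{E}_1(\tau)$. The values quoted for $\tau=1$ follow from $e\,\text{E}_1(1)\approx0.596$.

\subsection{Experimental parameters and readout of the entanglement}

In physical units $z=mv/\hbar+i\kappa$, $q^2=m\mu/\hbar^2$, and $c=q^2/n$. We take the velocities and widths from Table~I of Ref.~\cite{lannig}, and the mean of the two background densities listed there, $n\approx463\,\mu\text{m}^{-1}$. The radial Thomas-Fermi formula used in that work is $\mu=2\hbar\omega_\perp\sqrt{na_s}$. With $\omega_\perp=2\pi\times170$~Hz and scattering length $a_s\approx5.3$~nm it gives $q^2\approx4.6\,\mu\text{m}^{-2}$. Equations~(\ref{eq:dict}) and (\ref{eq:G}) then yield $u\approx1.4\times10^3$, $G\approx1.34$, and the values in Table~\ref{tab}.

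\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Quantity & Soliton $A$ & Soliton $B$\\\hline
Velocity $v$ (mm/s) & $0.18$ & $-0.21$\\
Inverse width $\kappa$ ($1/\mu$m) & $0.33$ & $0.34$\\
Bright atom number $N$ & $1.7\times10^3$ & $1.5\times10^3$
\end{tabular}
\hspace{3em}
\begin{tabular}{c|c|c}
Angle $\theta$ & Squeezing (dB) & Entropy (bits)\\\hline
$0$ & $0$ & $0$\\
$\pi/2$ & $2.6$ & $0.46$\\
$\pi$ & $8.6$ & $2.3$
\end{tabular}
\caption{\label{tab}Left: velocities and widths reported in Ref.~\cite{lannig}, with the atom numbers inferred from Eq.~(\ref{eq:dict}). Right: predictions of Eqs.~(\ref{eq:r}) and (\ref{eq:E}) for the ideal model. The squeezing is $10\log_{10}e^{2r}$.}
\end{table}

At $\theta=\pi$, Eq.~(\ref{eq:out}) converges to a two-mode squeezed vacuum with $t_{\nu+1}/t_\nu=-i\sqrt{N_AN_B}/(u+i\Nb)$. For each soliton, let $\hat X$ and $\hat P$ be two orthogonal transverse spin components divided by $\sqrt{N/2}$, and let $\hat S^\parallel$ be the longitudinal component. Every separable state obeys \cite{duan,raymer}
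\begin{equation}
\text{Var}(\hat X_A-\hat X_B)+\text{Var}(\hat P_A+\hat P_B)\ge\frac{2|\langle\hat S_A^\parallel\rangle|}{N_A}+\frac{2|\langle\hat S_B^\parallel\rangle|}{N_B}.
\end{equation}
Choose the transverse axes to absorb the phase of $t_{\nu+1}/t_\nu$. By the convergence of moments shown above, the right side tends to $2$ and the left side to $2e^{-2r}\approx0.28$.

For $\theta=\pi$ the outgoing spin axes do not depend on $u$, $N_A$, or $N_B$, and the limiting state depends continuously on their ratios. Small relative fluctuations of these parameters therefore change it only slightly. At intermediate angles the same fluctuations also move the mean spins. They would have to be measured, or kept below the projection noise, for the squeezing of Eq.~(\ref{eq:r}) to be observed.

\end{document}
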